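\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}{\operatorname{av}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\allowdisplaybreaks

\begin{document}

\title{\bf Simultaneous Phase Retrieval and Blind Deconvolution in Deterministic Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of two complex $m$-vectors from the Fourier magnitudes of their circular convolution, when they lie in known subspaces of dimensions $k$ and $n$. Ahmed, Aghasi and Hand gave a convex program that succeeds for Gaussian subspaces, and left the deterministic case open. We prove that the same program recovers typical signals in two fixed subspaces. For subspaces of comparable dimensions and low coherence in the Fourier domain, success is governed by one spectral gap, computed from their Gram matrices. If the gap is at least inverse polylogarithmic, then $(k+n)\operatorname{polylog}m$ measurements give exact and stable recovery of all but a fraction $m^{-10}$ of the signal pairs. Conversely, no method is stable when the gap is too small. Explicit subspaces spanned by columns of the identity satisfy the conditions. The proof constructs an exact dual certificate without any independence between the measurements.
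\end{abstract}

\textbf{Keywords:} Blind Deconvolution, Phase Retrieval, Deterministic Subspaces, Spectral Gap, Dual Certificate

\section{Introduction}

Let $w,x\in\C^m$ be unknown, and let $F$ be the unitary DFT matrix. We observe
\begin{align}\label{eq:model}
|F(w\circledast x)|,
\end{align}
the entrywise modulus of the Fourier transform of their circular convolution. The task is to find both signals, given a subspace containing each. The model arises when light passes through an unknown medium before its intensity is recorded, and in crystallography, where a motif is convolved with a set of translations.

Ahmed, Aghasi and Hand \cite{AAH} found a convex relaxation of this problem, based on the hyperbolic constraints of \cite{BranchHull}. They proved recovery from $m\gtrsim(k+n)\log^2m$ measurements when both subspaces are Gaussian. In applications both are usually deterministic. The authors observed that their program is less effective in that setting and left it as an open problem. They suspected that the subspaces have to be incoherent with each other, as well as with the Fourier basis.

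Related guarantees also rely on random measurements. The anchored regression of \cite{LBER} treats \eqref{eq:model} with Gaussian subspaces. When phases are observed, one subspace can be deterministic if the other is Gaussian \cite{ARR}, and both can be if the input is randomly modulated \cite{HA}. For phase retrieval alone, PhaseLift \cite{CSV} is now known to succeed with $O(\log n)$ random masks \cite{GKK,HL}. It also succeeds for certain specially designed frames \cite{Kech}, and a related program handles random supports of size below $\sqrt m$ \cite{JOH}. We know of no earlier efficient guarantee for \eqref{eq:model} with two deterministic subspaces and a nearly linear number of measurements.

\textbf{Main Contributions.} We give conditions on two fixed subspaces, checkable in polynomial time, under which the program of \cite{AAH} recovers most signal pairs. The number of measurements is optimal up to logarithms. The central condition is a spectral gap. It says that the measurements have no approximate symmetry of three kinds: changing the phase of a part of one signal, conjugating one signal, or exchanging the two signals. We also prove that every stable method needs this gap. Thus, within the class of subspaces considered here, these symmetries are the only obstruction to the convex relaxation.

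Placing the randomness in the signal, under a coherence condition on a fixed matrix, is an idea from sparse recovery \cite{Tropp,CP}; see also \cite{DSL}. The spectral gap of a squared Gram matrix appears in frame scaling \cite{KLR}, and a related connectivity controls the stability of Gabor phase retrieval \cite{GR}. The main difficulty here is that all $m$ measurements are functions of only $k+n$ random variables. The golfing scheme \cite{GKK} and leave-one-out arguments \cite{MWCC}, which use independent measurements, are therefore unavailable.

\subsection{Observations in Matrix Form}

Write $w=Bh$ and $x=Cg$, where $B\in\C^{m\times k}$ and $C\in\C^{m\times n}$ have orthonormal columns. Let $b_\ell^*$ and $c_\ell^*$ be the rows of $\sqrt{m/k}\,FB$ and $\sqrt{m/n}\,FC$. Up to a known factor, the noiseless measurements are
\begin{align*}
\tilde y_\ell=|b_\ell^*h|\,|c_\ell^*g|,\qquad \ell=1,\ldots,m.
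\end{align*}
We assume throughout that $m\geq8$ and that all rows have the same norm, so that
\begin{align}\label{eq:tight}
\|b_\ell\|_2=\|c_\ell\|_2=1,\qquad \sum_\ell b_\ell b_\ell^*=\tfrac mk I,\qquad \sum_\ell c_\ell c_\ell^*=\tfrac mn I.
\end{align}
This holds automatically for columns of the identity. Any rows in general position can be brought to this form by rescaling them and changing the basis \cite{Forster}. The traces and signal distributions below then refer to the new basis.

\subsection{Convex Relaxation}

Given possibly noisy measurements $y$, the program of \cite{AAH} is
\begin{align}\label{eq:program}
&\text{minimize}\quad \Tr(H)+\Tr(M)\\
&\text{subject to}\quad (b_\ell^*Hb_\ell)(c_\ell^*Mc_\ell)\geq y_\ell^2\ \ (\ell=1,\ldots,m),\qquad H\succeq0,\ M\succeq0.\notag
\end{align}
For arbitrary additive noise we also use its penalized form
\begin{align}\label{eq:penalized}
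\underset{H\succeq0,\ M\succeq0}{\text{minimize}}\quad \Tr(H)+\Tr(M)+\frac\beta m\sum_\ell\Big[y_\ell-\sqrt{(b_\ell^*Hb_\ell)(c_\ell^*Mc_\ell)}\Big]_+ .
\end{align}
Both are convex, because the geometric mean is concave. The target is the scaling of the true pair with equal traces,
\[
\tilde H=\frac{\|g\|_2}{\|h\|_2}\,hh^*,\qquad \tilde M=\frac{\|h\|_2}{\|g\|_2}\,gg^*,
\]
and we measure the error by
\[
\operatorname{err}(H,M)=\frac{\|H-\tilde H\|_F^2+\|M-\tilde M\|_F^2}{\|\tilde H\|_F^2+\|\tilde M\|_F^2}.
\]

\subsection{Main Results}

Let $G_B=(b_\ell^*b_{\ell'})$ and $G_C=(c_\ell^*c_{\ell'})$ be the Gram matrices, and put $N=\max(k,n)$ and $N_0=\min(k,n)$. We say that the subspaces have \emph{coherence} $(\mu,\eta)$, with $\mu\geq1$, if
\begin{align}\label{eq:coherence}
\frac dm\sum_{\ell':\ |G_{\ell\ell'}|^2>\mu/d}|G_{\ell\ell'}|^2\leq\eta\qquad\text{for every }\ell,
\end{align}
both for $(G,d)=(G_B,k)$ and for $(G,d)=(G_C,n)$. Without the restriction on $\ell'$, the left side equals $1$. The classical condition that $|G_{\ell\ell'}|^2\leq\mu/d$ for all $\ell\neq\ell'$ gives \eqref{eq:coherence} with $\eta=N/m$.

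Write $\odot$ for the Hadamard product. The matrices
\[
Q_B=\tfrac km\,G_B\odot\bar G_B,\qquad Q_C=\tfrac nm\,G_C\odot\bar G_C
\]
are positive semidefinite and doubly stochastic. With $\lambda_2$ denoting the second largest eigenvalue, let $\theta$ be the largest of the six numbers
\begin{align}\label{eq:theta}
\begin{array}{lll}
\lambda_2(Q_B),&\quad \tfrac km\|G_B\odot G_B\|,&\quad \tfrac{\sqrt{kn}}m\|G_B\odot G_C\|,\\[4pt]
\lambda_2(Q_C),&\quad \tfrac nm\|G_C\odot G_C\|,&\quad \tfrac{\sqrt{kn}}m\|G_B\odot\bar G_C\|.
\end{array}
\end{align}
The \emph{gap} is $\gamma=1-\theta$. The three columns of \eqref{eq:theta} correspond to the three kinds of symmetry named above. We often use Schur's bound: a Hadamard product with a Gram matrix of unit vectors does not increase the operator norm. It shows in particular that $\gamma\geq0$.

\begin{theorem}[Stable Recovery]\label{thm:main}
There are absolute constants $C_0,C_1$ with the following property. Fix subspaces that satisfy \eqref{eq:tight} and have coherence $(\mu,\eta)$ and gap $\gamma>0$. Put $\Theta=\mu\gamma^{-1}\log m$. Suppose that $\eta\leq\Theta^{-C_0}$, that $N_0\geq\Theta^{C_0}$, and that one of the following holds:
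\begin{enumerate}
\item[(a)] $N\leq\mu N_0$. In this case put $\alpha=\sqrt{N_0/N}$.
\item[(b)] $\frac Nm\max\{\|G_B\odot G_C\|,\|G_B\odot\bar G_C\|\}\leq\Theta^{-C_0}$. In this case put $\alpha=1$.
\end{enumerate}
Let $h/\|h\|_2$ and $g/\|g\|_2$ be independent and uniform on the complex unit spheres. With probability at least $1-m^{-10}$, both statements below are true.
\begin{enumerate}
\item[(i)] Whenever $y=\tilde y\odot(1+\xi)$ with $\|\xi\|_\infty\leq1$, every solution of \eqref{eq:program} obeys
\[
\operatorname{err}(\widehat H,\widehat M)\leq\frac{40}{\alpha\gamma}\,\|\xi\|_\infty .
\]
\item[(ii)] Whenever $\rho:=\sqrt{kn}\,\|y-\tilde y\|_1/(m\|h\|_2\|g\|_2)\leq1$, every solution of \eqref{eq:penalized} with $\beta=\Theta^{C_1}\sqrt{kn}$ obeys $\operatorname{err}(\widehat H,\widehat M)\leq\Theta^{3C_1}\rho$.
\end{enumerate}
\end{theorem}

Taking $\xi=0$ and the classical coherence condition gives the following special case.

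\begin{corollary}[Exact Recovery]\label{cor:exact}
Assume \eqref{eq:tight}, and let $|b_\ell^*b_{\ell'}|^2\leq\mu/k$ and $|c_\ell^*c_{\ell'}|^2\leq\mu/n$ for $\ell\neq\ell'$. Assume that $\gamma>0$, that (a) or (b) holds, and that $k,n\geq\Theta^{C_0}$. If
\[
m\geq(k+n)\Big(\frac{\mu\log m}{\gamma}\Big)^{C_0},
\]
then $(\tilde H,\tilde M)$ is the unique solution of \eqref{eq:program} with $y=\tilde y$, for all but a fraction $m^{-10}$ of the pairs of directions.
\end{corollary}

Condition (b) is a form of the mutual incoherence suggested in \cite{AAH}, and it allows any ratio between the dimensions. For comparable dimensions, (a) shows that much less is needed: the mixed terms in \eqref{eq:theta} only have to stay away from $1$. The next theorem shows that the gap cannot be dispensed with.

\begin{theorem}[Necessity of the Gap]\label{thm:converse}
There is an absolute constant $C_2$ with the following property. Assume \eqref{eq:tight} and \eqref{eq:coherence}, with $\eta\leq\frac14$, $N_0\geq C_2\mu^2$ and $\gamma\leq1/(C_2\mu^2)$. Then there are two standard complex Gaussian pairs $(h,g)$ and $(h',g')$ on a common probability space such that, with probability at least $\frac12$,
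\[
\tfrac1m\|\tilde y-\tilde y'\|_1\leq C_2\gamma^{1/4}
\quad\text{and}\quad
\sin^2\angle(h,h')+\sin^2\angle(g,g')\geq\frac1{C_2\mu}.
\]
Here $\angle$ is the angle between complex lines.
\end{theorem}

To compare the two theorems, suppose that some decoder, efficient or not, has squared angular error at most $\Lambda\|y-\tilde y\|_1/m$, with $\Lambda\geq1$, for all $y$ and for four fifths of the Gaussian pairs. Applying it to $y=\tilde y'$ shows that $\gamma\geq c(\mu\Lambda)^{-4}$ for an absolute $c>0$. Under (a), the convex programs then succeed as soon as $1/\eta$ and $N_0$ exceed a fixed power of $\mu\Lambda\log m$.

The results have three limitations. The signals are complex. The exponent $C_0$ is large, and we have not optimized it. Subspaces that violate \eqref{eq:coherence}, such as those spanned by consecutive columns of the identity, are not covered, and we make no claim about the cosine and wavelet subspaces mentioned in \cite{AAH}.

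\section{Examples and Application}

The conditions can be checked by scanning two Gram matrices and computing six eigenvalues. They take a combinatorial form when the subspaces are given by supports.

\subsection{Signals with Known Supports}

Let $B$ and $C$ consist of the columns of the identity indexed by $T,S\subset\mathbb Z_m$. In the communication setting of \cite{AAH}, $T$ lists the path delays of the channel and $S$ lists the time slots used by the sender. The Gram matrices are circulant, and the entries of $G_B$ are the normalized character sums over $T$. The eigenvalues of $G_B\odot\bar G_C$ are $\frac m{kn}|T\cap(S+t)|$ for $t\in\mathbb Z_m$, and the other products are similar. Hence $\theta$ is the largest of
\[
\max_{t\neq0}\frac{|T\cap(T+t)|}k,\qquad \max_t\frac{|T\cap(t-T)|}k,\qquad \max_{t,\pm}\frac{|T\cap(t\pm S)|}{\sqrt{kn}},
\]
and the first two quantities with $S,n$ in place of $T,k$. So there is a gap exactly when neither support is close to a nontrivial translate or a reflection of itself, or to a translate or reflection of the other.

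This example also shows why some signals must be excluded in Theorem~\ref{thm:main}: all unit impulses supported in $T$ have the same Fourier magnitudes.

\subsection{Explicit Subspaces}

Let $q\geq128$ be an odd power of $2$, let $j\geq5$ be odd, and put $m=(q^j-1)/(q-1)$. Identify $\mathbb Z_m$ with $\mathbb F_{q^j}^\times/\mathbb F_q^\times$. With $\operatorname{tr}$ denoting the field trace to $\mathbb F_q$, set
\[
T=\{z:\operatorname{tr}z=0\},\qquad S=\{z:\operatorname{tr}z^3=0\}.
\]
Cubing is a group automorphism, so both sets are Singer difference sets \cite{Singer}, of size $k=(q^{j-1}-1)/(q-1)$. Their nontrivial character sums have modulus at most $\sqrt k$, and their overlaps with their own nontrivial translates are at most $k/q$. Thus we may take $\mu=1$ and $\eta=k/m<1/q$.

Each remaining overlap, multiplied by $q-1$, counts the $z\neq0$ with $\operatorname{tr}z^e=\operatorname{tr}(cz^{e'})=0$. Here $c\neq0$ and $(e,e')$ is $(1,-1)$, $(3,-3)$ or $(1,\pm3)$. The Weil bound \cite{MM} states that a nontrivial additive character sum of $c'z^e+c''z^{e'}$ over $z\neq0$ has modulus at most $6q^{j/2}$ when $(c',c'')\neq(0,0)$. By orthogonality, each count is at most $q^{j-2}+6q^{j/2}$. This gives $\theta\leq3/q$.

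For each $j$, choose the least admissible $q$ with $q\geq(2j\log q)^{C_0}$. Then Theorem~\ref{thm:main} applies under (a), and $m=O(k\log^{C_0}m)$. These are explicit subspaces with a nearly optimal number of measurements.

\section{Proof of Theorem \ref{thm:main}}

The theorem follows from the existence of a dual certificate. Put $\delta=\alpha\gamma/8$.

\begin{lemma}\label{lem:certificate}
Under the hypotheses of Theorem~\ref{thm:main}, let $h,g$ be independent uniform unit vectors. With probability at least $1-m^{-10}$, there are weights $\omega_\ell$ with mean $1$ and $0\leq4\omega_\ell\leq\beta\tilde y_\ell$ such that
\begin{align}\label{eq:certificate}
\frac1m\sum_\ell\omega_\ell\frac{b_\ell b_\ell^*}{|b_\ell^*h|^2}\preceq I-\delta(I-hh^*),\qquad
\frac1m\sum_\ell\omega_\ell\frac{c_\ell c_\ell^*}{|c_\ell^*g|^2}\preceq I-\delta(I-gg^*).
\end{align}
\end{lemma}

We first deduce the theorem. By scaling, assume $\|h\|_2=\|g\|_2=1$. A solution of either program has $\Tr\widehat H=\Tr\widehat M=:\tau$, since otherwise a reciprocal rescaling lowers the objective. Put
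\[
t=2\tau-h^*\widehat Hh-g^*\widehat Mg\geq0,\qquad \hat y_\ell=\sqrt{(b_\ell^*\widehat Hb_\ell)(c_\ell^*\widehat Mc_\ell)}.
\]
Since $\|\widehat H\|_F,\|\widehat M\|_F\leq\tau$, expanding the squares gives
\begin{align}\label{eq:err}
\operatorname{err}(\widehat H,\widehat M)\leq(\tau-1)^2+t.
\end{align}
Pair \eqref{eq:certificate} with $\widehat H$ and $\widehat M$, add, and use the arithmetic--geometric mean inequality. This yields
\begin{align}\label{eq:dual}
2\tau-\delta t\geq\frac2m\sum_\ell\omega_\ell\frac{\hat y_\ell}{\tilde y_\ell}.
\end{align}

For (i), the right side of \eqref{eq:dual} is at least $2-2\|\xi\|_\infty$. The pair $(1+\|\xi\|_\infty)(\tilde H,\tilde M)$ is feasible, so $\tau\leq1+\|\xi\|_\infty$. Hence $|\tau-1|\leq\|\xi\|_\infty$ and $t\leq4\|\xi\|_\infty/\delta$, and \eqref{eq:err} gives the claim.

For (ii), let $p$ be the penalty term at the solution, and let $e=\beta\|y-\tilde y\|_1/m=\Theta^{C_1}\rho$. Comparison with $(\tilde H,\tilde M)$ gives $2\tau+p\leq2+e$. Since $2\omega_\ell/\tilde y_\ell\leq\beta/2$, the right side of \eqref{eq:dual} is at least $2-e/2-p/2$. Therefore $\delta t+p/2\leq3e/2$ and $|\tau-1|\leq e$. The claim follows from \eqref{eq:err} if $C_1\geq5$.

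The rest of this section proves Lemma~\ref{lem:certificate}. The \textbf{first step} chooses explicit weights for which \eqref{eq:certificate} holds approximately. The \textbf{second step} solves a linear system that makes $h$ and $g$ exact eigenvectors. The \textbf{third step} shows that this changes every weight only slightly.

\subsection{Quadratic Forms with Gaussian Weights}

Only the directions of the signals matter, so we take $h$ and $g$ to be independent standard complex Gaussian vectors. We write $O_*(t)$ for a quantity of norm at most $\Theta^{C}t$, where $C$ is an absolute constant. Put $\eps=\Theta^{-A}$. The absolute constant $A$ is chosen large compared with all the implied exponents, none of which depends on $A$. The constant $C_0$ is chosen last, depending on $A$.

Products and quotients of vectors in $\C^m$ are entrywise. On $\C^m$ we use
\[
\av Z=\tfrac1m\textstyle\sum_\ell Z_\ell,\qquad \ip ZW=\av(\bar ZW),\qquad \|Z\|^2=\ip ZZ .
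\]
A \emph{type} $a$ is one of the four families $(b_\ell)$, $(\bar b_\ell)$, $(c_\ell)$, $(\bar c_\ell)$. It has a dimension $d_a$, a Gram matrix $G_a$, and a space $V_a=\{(a_\ell^*z)_\ell:z\in\C^{d_a}\}$. By \eqref{eq:tight}, $\|(a_\ell^*z)_\ell\|=\|z\|_2/\sqrt{d_a}$. We write $V_B,V_C$ for the spaces of the types $b,c$. The orthogonal projections onto them are $P_B=\frac kmG_B$ and $P_C=\frac nmG_C$.

Put $X=(b_\ell^*h)_\ell$, $Y=(c_\ell^*g)_\ell$, $u=|X|^2$ and $v=|Y|^2$. A \emph{field} $\Xi$ is one of $X,\bar X,Y,\bar Y$. Its covariance matrix $G_\Xi$ is the Gram matrix of its type. Finally, let $J_\ell\in V_B$ be $k$ times the $\ell$-th column of $G_B$. Then $\ip{J_\ell}Z=(P_BZ)_\ell$ and $\|J_\ell\|=\sqrt k$, and \eqref{eq:coherence} gives
\begin{align}\label{eq:local}
\|J_\ell Z\|^2\leq k\big(\eta\|Z\|_\infty^2+\mu\|Z\|^2\big)\qquad\text{for all }Z\in\C^m.
\end{align}

The next lemma is proved in Section~\ref{sec:forms}. Its first part is a Wick formula that holds uniformly over the test vectors.

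\begin{lemma}\label{lem:forms}
There is a deterministic real orthogonal projection $\Pi$ on $\C^m$, with $\Pi\one=\one$, such that each statement below holds with probability at least $1-m^{-15}$. The same is true with the roles of $B$ and $C$ exchanged.
\begin{enumerate}
\item[(i)] Fix a smooth even function $f$ on $\C^2$ whose derivatives of orders $0$ to $3$ are $O_*(1)$. Write the part of degree at most two in the Hermite expansion of $f(X,Y)$ as $f_0+\sum f_{\Xi\Xi'}(\Xi\Xi'-\E\,\Xi\Xi')$, summed over unordered pairs of fields. For all types $a,a'$ and all $Z\in V_a$, $W\in V_{a'}$,
\begin{align*}
\av\big(f(X,Y)ZW\big)={}&f_0\av(ZW)+O_*(\eps)\|Z\|\|W\|\\
&+\sum f_{\Xi\Xi'}\av\big(\Pi(\Xi Z)\,\Pi(\Xi'W)+\Pi(\Xi'Z)\,\Pi(\Xi W)\big).
\end{align*}
\item[(ii)] For all $Z\in V_B$ and all numbers $w_\Xi\in[0,3]$,
\[
\sum_\Xi w_\Xi\|\Pi(\bar\Xi Z)\|^2\leq\Big(\max_\Xi w_\Xi\tfrac km\|G_B\odot\bar G_\Xi\|+O_*(\eps)\Big)\|Z\|^2 .
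\]
If $Z\perp X$, the term for $\Xi=X$ in the maximum may be replaced by $w_X\lambda_2(Q_B)$.
\item[(iii)] $\|\Pi(\Xi J_\ell)\|=O_*(\eps\sqrt k)$ for every $\ell$ and every field $\Xi$.
\item[(iv)] Fix a smooth $f$ on $\C^2$ whose third derivatives are $O_*(1)$. Suppose that $f(e^{it}x,\pm y)=e^{it}f(x,y)$ for all real $t$, and that $\E\,\bar X_\ell f(X_\ell,Y_\ell)=0$. Then $\|P_Bf(X,Y)\|_\infty=O_*(\eps)$.
\end{enumerate}
\end{lemma}

For $Z\in V_B$ and $W\in V_C$ we abbreviate
\begin{align*}
(s_1,s_2,s_3,s_4)&=\big(\Pi(\bar XZ),\ \Pi(XZ),\ \Pi(\bar YZ),\ \Pi(YZ)\big),\\
(t_1,t_2,t_3,t_4)&=\big(\Pi(\bar YW),\ \Pi(YW),\ \Pi(\bar XW),\ \Pi(XW)\big).
\end{align*}
We use Lemma~\ref{lem:forms} a bounded number of times, and work on the intersection of the resulting events.

\subsection{The Approximate Certificate}

Put $\alpha_B=\sqrt{k/N}$ and $\alpha_C=\sqrt{n/N}$ in case (a), and $\alpha_B=\alpha_C=1$ in case (b). Choose a smooth $\psi\geq0$ on $\R^2$, supported within distance $c\alpha\gamma$ of $(1+\alpha_B,1+\alpha_C)$, where $c>0$ is a small absolute constant. Normalize it so that $\E\psi(u_\ell,v_\ell)=1$. Since $\alpha\geq\mu^{-1/2}$, its derivatives of orders $0$ to $3$ can be taken to be $O_*(1)$.

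We also write $\psi$ for the vector $\psi(u,v)$. On its support $1\leq u,v\leq3$, so quotients such as $\psi/X$ are smooth functions of $(X,Y)$. Define the scalars
\[
p_B=\E[\psi/u],\quad q_B=\E[\psi v/u],\quad p_C=\E[\psi/v],\quad q_C=\E[\psi u/v].
\]
They lie in $[\frac13,3]$, and $q_Bq_C\geq1$ by the Cauchy--Schwarz inequality.

The Hermite expansion of $\psi/u$ begins with
\[
p_B+(1-p_B)(u-1)+(q_B-p_B)(v-1),
\]
and its coefficients are nonnegative. Lemma~\ref{lem:forms}(i) gives
\begin{align}\label{eq:diagonal}
\av\big(\psi|Z|^2/u\big)={}&\big(p_B+O_*(\eps)\big)\|Z\|^2+(1-p_B)\big(\|s_1\|^2+\|s_2\|^2\big)\notag\\
&+(q_B-p_B)\big(\|s_3\|^2+\|s_4\|^2\big).
\end{align}
Up to errors $O(c\alpha\gamma)$, the three coefficients are $1$, $\alpha_B$ and $\alpha_C$, each divided by $1+\alpha_B$.

For $\Xi\in\{Y,\bar Y\}$, the number $\alpha_C\frac km\|G_B\odot\bar G_\Xi\|$ is at most $\alpha_B\theta$ in case (a), and at most $\eps$ in case (b). So for $Z\in V_B$ with $Z\perp X$, Lemma~\ref{lem:forms}(ii) yields
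\begin{align}\label{eq:gapB}
\av\big(\psi|Z|^2/u\big)\leq\Big(\frac{1+\alpha_B\theta}{1+\alpha_B}+O(c\alpha\gamma)+O_*(\eps)\Big)\|Z\|^2\leq\Big(1-\frac{\alpha\gamma}4\Big)\|Z\|^2 .
\end{align}
The same bound holds for $\av(\psi|W|^2/v)$ when $W\in V_C$ and $W\perp Y$.

The failure of $X$ and $Y$ to be exact eigenvectors is measured by the residual
\[
r=(r_B,r_C)=\big(P_B[\psi/\bar X]-X,\ P_C[\psi/\bar Y]-Y\big).
\]
Lemma~\ref{lem:forms}(iv), applied to $\psi/\bar X-X$ and to $\psi/\bar Y-Y$, gives $\|r\|_\infty=O_*(\eps)$.

\subsection{The Correction}

Regard $V_B\oplus V_C$ as a real Hilbert space. For $\zeta=(Z,W)$, put $L=\Re(Z/X+W/Y)$ on the support of $\psi$, and define
\[
\A\zeta=\Big(P_B[2\psi L/\bar X]+\ip XZX,\ \ P_C[2\psi L/\bar Y]+\ip YWY\Big).
\]
This operator is symmetric, and
\begin{align}\label{eq:Aform}
\Re\ip\zeta{\A\zeta}=2\av(\psi L^2)+|\ip XZ|^2+|\ip YW|^2 .
\end{align}

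\begin{lemma}\label{lem:good}
With probability at least $1-m^{-12}$, the following hold:
\begin{enumerate}
\item[(G1)] $\frac12\leq\|X\|,\|Y\|\leq2$ and $\|r\|_\infty=O_*(\eps)$.
\item[(G2)] $\A$ is invertible and $\|\A^{-1}\|=O_*(1)$.
\item[(G3)] $\A(\sigma J_\ell,0)=p_B(\sigma J_\ell,0)+O_*(\eps\sqrt k)$ for every $\ell$ and every complex $\sigma$ with $|\sigma|=1$, and likewise for $C$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Since $\|X\|^2=\|h\|_2^2/k$, property (G1) follows from the chi-square tail bound and the estimate for $r$.

For (G2), expand
\[
2L^2=\frac{|Z|^2}u+\frac{|W|^2}v+\Re\Big(\frac{Z^2}{X^2}+\frac{W^2}{Y^2}+\frac{2ZW}{XY}+\frac{2Z\bar W}{X\bar Y}\Big).
\]
The functions $\psi/X^2$, $\psi/Y^2$, $\psi/(XY)$ and $\psi/(X\bar Y)$ have mean zero. Their quadratic Hermite parts are $\bar X^2/2$, $\bar Y^2/2$, $\bar X\bar Y$ and $\bar XY$. Combining Lemma~\ref{lem:forms}(i) with \eqref{eq:diagonal}, we obtain
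\begin{align}\label{eq:hessian}
2\av(\psi L^2)={}&p_B\Big(\|Z\|^2-\sum_i\|s_i\|^2\Big)+p_C\Big(\|W\|^2-\sum_i\|t_i\|^2\Big)\notag\\
&+2\|\Re(s_1+t_1)\|^2+\|s_2\|^2+\|t_2\|^2\notag\\
&+\big[q_B\|s_3\|^2+q_C\|t_3\|^2+2\Re\av(s_3t_3)\big]\notag\\
&+\big[q_B\|s_4\|^2+q_C\|t_4\|^2+2\Re\av(s_4\bar t_4)\big]+O_*(\eps)\|\zeta\|^2 .
\end{align}
Since $q_Bq_C\geq1$, the bracket with index $i$ is at least $q_B(\|s_i\|-\|t_i\|/q_B)^2$.

Assume by symmetry that $k\geq n$, and suppose first that $Z\perp X$ and $W\perp Y$. Up to errors $O_*(\eps)\|\zeta\|^2$, Lemma~\ref{lem:forms}(ii) gives
\[
\sum_i\|s_i\|^2\leq\|Z\|^2,\qquad \|s_1\|^2+\|s_2\|^2\leq\theta\|Z\|^2,\qquad \sum_i\|t_i\|^2\leq\theta\|W\|^2 .
\]
Thus every term in \eqref{eq:hessian} is nonnegative up to such an error. Let $\mathcal E=\av(\psi L^2)+\Theta^C\eps\|\zeta\|^2$, with $C$ large enough to cover these errors.

The second term of \eqref{eq:hessian} gives $\|W\|^2=O(\mathcal E/\gamma)$. The brackets then give $\|s_3\|^2+\|s_4\|^2=O(\mathcal E/\gamma)$. The first term finally gives $\|Z\|^2=O(\mathcal E/\gamma^2)$. Absorbing the error, we get
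\[
\|\zeta\|^2=O(\gamma^{-2})\av(\psi L^2).
\]

A general vector is $\zeta=\zeta_\perp+(zX,z'Y)$, with $\zeta_\perp$ as above and $z,z'\in\C$. Then $L=L_\perp+\Re(z+z')$. By \eqref{eq:Aform} and (G1), both $|z|^2+|z'|^2$ and $\av(\psi L^2)$ are $O(\Re\ip\zeta{\A\zeta})$. Hence $\av(\psi L_\perp^2)$, and with it $\|\zeta\|^2$, is $O_*(\Re\ip\zeta{\A\zeta})$. This proves (G2).

For (G3), test $\A(\sigma J_\ell,0)$ against a unit vector and apply Lemma~\ref{lem:forms}(i). Among the coefficient functions that occur, only $\psi/u$ has nonzero mean, and that mean is $p_B$. In each projected term, one factor is $O_*(\eps\sqrt k)$ by part (iii), and the other is $O(1)$ by part (ii). Finally $|\ip X{J_\ell}|\leq\|\Pi(\bar XJ_\ell)\|$, because $\Pi\one=\one$. \hfill$\square$

\subsection{Entrywise Size of the Correction}

Let $\mathcal G$ be the set of pairs $(h,g)$ that satisfy (G1)--(G3), with the implied constants now fixed. On $\mathcal G$, define
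\[
\zeta=(Z,W)=-\A^{-1}r .
\]
Then $\|\zeta\|=O_*(\eps)$, and so $\|\zeta\|_\infty\leq\sqrt m$. We show that in fact $\|\zeta\|_\infty=O_*(\eps)$ with high probability.

For $\tau\geq1$, let $\mathcal G_\tau$ be the part of $\mathcal G$ on which $\|\zeta\|_\infty\leq\tau$. Put
\[
F_\ell=Z_\ell+p_B^{-1}(r_B)_\ell .
\]
Replacing $h$ by $e^{it}h$ preserves $\mathcal G$, multiplies $Z$ and $r_B$ by $e^{it}$, and leaves $W$ unchanged. It therefore preserves $\mathcal G_\tau$ and multiplies $F_\ell$ by $e^{it}$.

Take $(h,g)$ and $(h',g)$ in $\mathcal G_\tau$, and mark quantities at the second point with a prime. Subtracting the two equations for $\zeta$ gives
\[
\zeta-\zeta'=-\A^{-1}\big[(r-r')+(\A-\A')\zeta'\big].
\]
By (G2) and (G3), $\A^{-1}(\sigma J_\ell,0)=p_B^{-1}(\sigma J_\ell,0)+O_*(\eps\sqrt k)$. Pair the last display with $(\sigma J_\ell,0)$, use the symmetry of $\A$, and maximize over $\sigma$. The leading term in $r-r'$ cancels by the definition of $F_\ell$, and we get
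\begin{align*}
|F_\ell-F_\ell'|\leq3\,\big|\ip{(J_\ell,0)}{(\A-\A')\zeta'}\big|+O_*(\eps\sqrt k)\big(\|r-r'\|+\|(\A-\A')\zeta'\|\big).
\end{align*}

All the coeffic functions involved are $O_*(1)$-Lipschitz, and $\|X-X'\|=\|h-h'\|_2/\sqrt k$. So the second term is $O_*(\eps\tau)\|h-h'\|_2$. By the Cauchy--Schwarz inequality and \eqref{eq:local}, the first term is at most
\begin{align*}
O_*(1)\big(\|J_\ell Z'\|+\|J_\ell W'\|+\sqrt k\,\|\zeta'\|\big)\|X-X'\|
=O_*\big(\sqrt\eta\,\tau+\eps\big)\|h-h'\|_2 .
\end{align*}
Here $\sqrt\eta\leq\eps$. Thus, for fixed $g$, the function $F_\ell$ is $O_*(\eps\tau)$-Lipschitz on the section of $\mathcal G_\tau$.

Extend its real and imaginary parts to $\C^k$ with the same Lipschitz constant. Then replace the extension by the average of $e^{-it}F_\ell(e^{it}h)$ over $t$. The result agrees with $F_\ell$ on the section, is $O_*(\eps\tau)$-Lipschitz, and has Gaussian mean zero. By Gaussian concentration and Fubini's theorem, $|F_\ell|=O_*(\eps\tau)$ on $\mathcal G_\tau$ outside a set of probability $m^{-20}$. By (G1), the same bound holds for $|Z_\ell|$. Fixing $h$ and varying $g$ gives it for $|W_\ell|$.

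Take a union bound over $\ell$ and over all powers of two $\tau\in[1,2\sqrt m]$. At any remaining point of $\mathcal G$, let $\tau$ be the least such power with $\|\zeta\|_\infty\leq\tau$. Then $\|\zeta\|_\infty=O_*(\eps\tau)\leq\tau/2$, which forces $\tau=1$. Consequently,
\begin{align}\label{eq:sup}
\|\zeta\|_\infty=O_*(\eps)\qquad\text{with probability at least }1-m^{-11}.
\end{align}

\subsection{Proof of Lemma \ref{lem:certificate}}

Put $\omega=\psi(1+2L)$, with $L$ formed from the correction $\zeta$. By \eqref{eq:sup}, $\omega\geq0$ and $\|\omega-\psi\|_\infty=O_*(\eps)$. The first component of the equation $\A\zeta=-r$ reads
\[
P_B\big[(\omega/u)X\big]=\big(1-\ip XZ\big)X .
\]
So $X$ is an exact eigenvector of the Hermitian operator $P_B\operatorname{diag}(\omega/u)$ on $V_B$. Its eigenvalue is $\av(\omega)/\|X\|^2=1+O_*(\eps)$. By \eqref{eq:gapB}, the operator is at most $1-\alpha\gamma/4+O_*(\eps)$ on the complement of $X$. This is at most $1-\delta$ times the eigenvalue.

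Divide $\omega$ by $\av(\omega)$, identify $V_B$ with $\C^k$, and rescale $h$ to unit length. This gives the first inequality of \eqref{eq:certificate}, and the second follows in the same way.

Finally, $\|\omega\|_\infty=O_*(1)$. For the unit-length signals, $\tilde y_\ell\geq1/(4\sqrt{kn})$ on the support of $\omega$. Hence $4\omega_\ell\leq\beta\tilde y_\ell$ when $C_1$ is large enough. \hfill$\square$

\section{Proof of Lemma \ref{lem:forms}}\label{sec:forms}

\subsection{The Projection $\Pi$}

Call an entry of $G_a$ \emph{large} if its squared modulus exceeds $\mu/d_a$. Suppose that $d_a\leq\mu d_{a'}$. By \eqref{eq:tight}, \eqref{eq:coherence} and the Cauchy--Schwarz inequality, the absolute row sums of $\frac{d_a}mG_a\odot G_{a'}$ are at most $\sqrt\mu$. The positions at which a specified factor is large contribute at most $\sqrt{\mu\eta}$.

We claim that, for any three types,
\begin{align}\label{eq:triple}
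\tfrac{d_a}m\|G_a\odot G_{a'}\odot G_{a''}\|\leq\eps^2 .
\end{align}
In case (a), or when all three types come from the same subspace, split each row according to whether $G_{a''}$ is large. The absolute row sums are at most $\sqrt{\mu\eta}+\mu/\sqrt{N_0}\leq\eps^2$. In the remaining case, \eqref{eq:triple} follows from (b) and Schur's bound.

Let $\Sigma$ be the sum of the positive semidefinite matrices $\frac{d_a}mG_a\odot G_{a'}$ over all ordered pairs of types. In case (b), omit the pairs that mix $B$ and $C$. Write $\Sigma=\Sigma_1+\Sigma_2$, where $\Sigma_1$ collects from each summand the entries at which neither factor is large. Both parts are real and symmetric. Moreover $\|\Sigma_2\|\leq32\sqrt{\mu\eta}\leq\eps^2/2$, and the entries of $\Sigma_1$ have modulus at most $16\mu^{3/2}/m$.

The compression of $\Sigma_1$ to $\one^\perp$ has entries of modulus at most $\nu/m$, where $\nu=64\mu^{3/2}$. Its Frobenius norm is at most $\nu$, so at most $4\nu^2\eps^{-4}$ of its eigenvalues exceed $\eps^2/2$. By the eigenvalue equation, the corresponding unit eigenvectors have supremum norm at most $2\nu\eps^{-2}$.

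Let $(\phi_i)$ consist of $\one$ and a real orthonormal set of these eigenvectors, and let $\Pi$ project onto their span. The quadratic form of $\Sigma$ is at most $\eps^2$ on the complement. Hence, for all pairs of types,
\begin{align}\label{eq:pair}
\tfrac{d_a}m\big\|(I-\Pi)(G_a\odot G_{a'})(I-\Pi)\big\|\leq\eps^2 .
\end{align}
For the omitted pairs, this follows directly from (b). Since $N_0\geq\Theta^{C_0}$, we also have
\begin{align}\label{eq:flat}
\sum_i\|\phi_i\|_\infty\leq\sum_i\|\phi_i\|_\infty^2\leq1+16\nu^4\eps^{-8}\leq\eps\sqrt{N_0}.
\end{align}

\subsection{Matrix Functions of Gaussian Vectors}

We use two classical inequalities. Let $z,z'$ be independent standard Gaussian vectors, and let $p\geq2$.

Pisier's inequality \cite[Theorem 2.2]{Pisier} states that a smooth function $\Phi$ with values in a finite-dimensional normed space, and with derivatives of polynomial growth, satisfies
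\[
\|\Phi(z)-\E\Phi\|_{L^p}\leq\tfrac\pi2\|D\Phi(z)[z']\|_{L^p}.
\]
The noncommutative Khintchine inequality \cite{LPP,PisierLp} implies that, for fixed $d\times d'$ matrices $A_i$ and the operator norm,
\[
\Big\|\sum_iz_iA_i\Big\|_{L^p}\leq C\sqrt p\,(d+d')^{1/p}\max\Big\{\Big\|\sum_iA_iA_i^*\Big\|,\Big\|\sum_iA_i^*A_i\Big\|\Big\}^{1/2}.
\]

Let $\Phi(h,g)$ be such a function, with values in matrices of size at most $m\times m$, and let $j\leq3$. Evaluate $D^j\Phi$ on $j$ independent copies of $(h,g)$. The result is a sum of at most $4^j$ terms of the form $\sum A_{i_1\ldots i_j}z^1_{i_1}\cdots z^j_{i_j}$. Here each $z^s$ is the $s$-th copy of one of $h,\bar h,g,\bar g$. A \emph{flattening} is a matrix obtained from the coefficients of one term by appending each $i_s$ to the row index or to the column index.

Suppose that $\E D^s\Phi=0$ for $0\leq s<j$, and that every flattening has norm at most $\sigma$ at every point. Apply the first inequality $j$ times, and then the second $j$ times. With $p=\lceil20\log m\rceil$, this gives
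\begin{align}\label{eq:chaos}
\|\Phi\|_{L^p}\leq Cp^{j/2}\sigma .
\end{align}
By Markov's inequality, $\|\Phi\|=O_*(\sigma)$ with probability at least $1-m^{-20}$. This iteration of the Khintchine inequality goes back to \cite{HP}; see \cite{BLNH} for a systematic treatment.

To bound flattenings, associate with types $a^0,\ldots,a^s$ the linear map
\[
U(z_0\otimes\cdots\otimes z_s)=\Big(\sqrt{d_{a^0}}\prod_{i=0}^s(a^i_\ell)^*z_i\Big)_\ell .
\]
With our inner product on $\C^m$, it satisfies $UU^*=\frac{d_{a^0}}mG_{a^0}\odot\cdots\odot G_{a^s}$. Schur's bound, \eqref{eq:pair} and \eqref{eq:triple} give
\begin{align}\label{eq:U}
\|U\|\leq1,\qquad \|(I-\Pi)U\|\leq\eps\ \text{ if }s=1,\qquad \|U\|\leq\eps\ \text{ if }s\geq2 .
\end{align}
For $s=1$, let $A_i$ be the matrix of the bilinear form $\av(\phi_iU(z_0\otimes z_1))$. Then
\begin{align}\label{eq:Ai}
\|A_i\|_F\leq\|U\|\leq1,\qquad \|A_i\|\leq\|\phi_i\|_\infty/\sqrt{N_0}.
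\end{align}

\subsection{The Four Estimates}

\textbf{Part (i).} We identify bilinear forms in $(Z,W)$ with matrices. Let $\tilde f$ be $f$ minus its Hermite components of degree at most two, and apply \eqref{eq:chaos} with $j=3$ to $\av(\tilde fZW)$. Each flattening is a form $(T,T')\mapsto\av(f'''\cdot UT\cdot U'T')$, where $f'''$ is a third derivative of $f$. One of the maps $U,U'$ carries at least two Gaussian indices. By \eqref{eq:U}, this part is $O_*(\eps)$.

There is no linear component, since $f$ is even. It remains to consider
\[
\Phi(Z,W)=\av(\Xi\Xi'ZW)-\av\big(\Pi(\Xi Z)\Pi(\Xi'W)\big)-\av\big(\Pi(\Xi'Z)\Pi(\Xi W)\big).
\]
Expanding $\Pi$ in the basis $(\phi_i)$ writes each of the last two terms as a sum over $i$ of tensor products $A_i\otimes A_i'$ of matrices satisfying \eqref{eq:Ai}. Their expectations have norm at most $\sum_i\|A_i\|\|A_i'\|\leq\eps$, by \eqref{eq:flat}. The first term has expectation $(\E\,\Xi\Xi')\av(ZW)$.

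Apply \eqref{eq:chaos} with $j=2$ to $\Phi-\E\Phi$. Up to symmetry there are two flattenings.
\begin{itemize}
\item Group $Z$ with $\Xi$, and $W$ with $\Xi'$. The first two terms combine to $\av((I-\Pi)UT\cdot(I-\Pi)U'T')$, which has norm at most $\eps^2$. The third has norm at most $\sum_i\|A_i\|\|A_i'\|\leq\eps$.
\item Group $Z$ with both $\Xi$ and $\Xi'$. The first term has norm at most $\eps$ by \eqref{eq:U}. Each of the others has norm at most $\sum_i\|A_i\|_F\|A_i'\|\leq\eps$.
\end{itemize}
The coefficients $f_{\Xi\Xi'}$ are $O_*(1)$, so (i) follows.

\textbf{Part (ii).} On the range of $\Pi$, define $S_\Xi s=P_B(s\Xi)$. Its adjoint is $Z\mapsto\Pi(\bar\Xi Z)$. The entries of $S_\Xi^*S_{\Xi'}$ are the Gaussian quadratic forms $\ip{P_B(\phi_i\Xi)}{P_B(\phi_j\Xi')}$. Their expectations vanish for $\Xi\neq\Xi'$. For $\Xi=\Xi'$, they equal
\[
\ip{\phi_i}{\tfrac km(G_B\odot\bar G_\Xi)\phi_j}.
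\]
If the two fields have dimensions $d$ and $d'$, the matrix of this quadratic form has operator norm at most $\|\phi_i\|_\infty\|\phi_j\|_\infty/\sqrt{dd'}$. Its Frobenius norm is therefore at most $\|\phi_i\|_\infty\|\phi_j\|_\infty/\sqrt{N_0}$.

Apply \eqref{eq:chaos} to each centered entry and sum the squares using \eqref{eq:flat}. The block matrix $(S_\Xi^*S_{\Xi'})$ is then within $O_*(\eps)$ of its block diagonal expectation. This bounds the norm of the row of operators $(\sqrt{w_\Xi}S_\Xi)_\Xi$, and hence of its adjoint, as claimed. If $Z\perp X$, then $\Pi(\bar XZ)\perp\one$. We may then restrict $S_X$ to vectors orthogonal to $\one$, where $Q_B$ is bounded by $\lambda_2(Q_B)$.

\textbf{Part (iii).} The coordinate $\av(\phi_i\Xi J_\ell)$ is a centered Gaussian variable. By \eqref{eq:Ai}, its standard deviation is at most $\|\phi_i\|_\infty\sqrt{k/N_0}$. A union bound and \eqref{eq:flat} give the claim.

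\textbf{Part (iv).} The variable $\ip{J_\ell}{f(X,Y)}$ has mean zero given $g$, by the phase symmetry of $f$. Pisier's inequality in $h$ bounds its $L^p$ norm by $C\sqrt p$ times the $L^p$ norm of its gradient in $h$. That gradient consists of the two linear forms
\[
z\mapsto\av\big(\bar J_\ell\,f_1(X,Y)\,(a_i^*z)_i\big),\qquad (f_1,a)=(\partial_xf,b)\ \text{ or }\ (\partial_{\bar x}f,\bar b).
\]
Gaussian integration by parts and the hypotheses give $\E f_1=0$. Since $f_1$ is even, also $\E Df_1=0$. So \eqref{eq:chaos} applies with $j=2$.

Each coefficient tensor is that of a functional $T\mapsto k^{-1/2}\av(\bar J_\ell f'''\,UT)$, where $U$ involves three types. By \eqref{eq:U} and $\|J_\ell\|=\sqrt k$, its Euclidean norm is $O_*(\eps)$. This bounds all its flattenings. Markov's inequality and a union bound over $\ell$ finish the proof. \hfill$\square$

\section*{Appendix A. Proof of Theorem \ref{thm:converse}}

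For a field $\Xi$ of dimension $d$, put $K_\Xi=\frac{\sqrt{kd}}mG_B\odot\bar G_\Xi$, so that $0\preceq K_\Xi\preceq I$. After possibly exchanging $B$ and $C$, we first find a field $\Xi$ and a vector $s$ with entries of modulus one such that
\begin{align}\label{eq:symmetry}
\ip s{K_\Xi s}\geq1-6\sqrt\gamma,\qquad\text{and}\qquad |\av s|^2\leq1-\tfrac1{40\mu}\ \text{ if }\Xi=X .
\end{align}
Let $\gamma_0=1-\max\{\lambda_2(Q_B),\lambda_2(Q_C)\}$.

\textbf{Case 1:} $\gamma_0\leq\sqrt\gamma$. Say that $Q_B$ has a real unit eigenvector $\phi\perp\one$ with eigenvalue $1-\gamma_0\geq\frac12$. By \eqref{eq:coherence} and the Cauchy--Schwarz inequality, $\frac12\|\phi\|_\infty\leq\eta\|\phi\|_\infty+\sqrt\mu$. Hence $\|\phi\|_\infty\leq4\sqrt\mu$.

Take $\Xi=X$ and $s=\exp(i\phi/(4\sqrt\mu))$. Then
\[
1-\ip s{Q_Bs}=\frac1{2m}\sum_{\ell,\ell'}(Q_B)_{\ell\ell'}|s_\ell-s_{\ell'}|^2\leq\frac{\gamma_0}{16\mu}.
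\]
Since $|e^{ia}-e^{ib}|\geq\frac2\pi|a-b|$ for $|a-b|\leq2$, we also have $1-|\av s|^2\geq1/(4\pi^2\mu)$.

\textbf{Case 2:} $\gamma_0>\sqrt\gamma$. Now $\theta=\|K_\Xi\|$ for some $\Xi\neq X$. Let $\phi$ be a top unit eigenvector. Entrywise, $|K_\Xi|\leq\frac12(Q_B+Q)$, where $Q$ is $Q_B$ or $Q_C$. Hence
\[
1-\gamma\leq1-\gamma_0\big(1-(\av|\phi|)^2\big).
\]
Take $s=\phi/|\phi|$, with value $1$ at the zeros of $\phi$. Then $\|s-\phi\|^2=2-2\av|\phi|\leq2\sqrt\gamma$. It follows that $\ip s{(I-K_\Xi)s}\leq2\gamma+4\sqrt\gamma$. This proves \eqref{eq:symmetry}.

Write $\Xi_\ell=a_\ell^*z$, where $z\in\{h,\bar h,g,\bar g\}$. By \eqref{eq:tight}, the matrix $R=\frac{\sqrt{kd}}m\sum_\ell s_\ell b_\ell a_\ell^*$ is a contraction. With an independent standard Gaussian vector $h''$, put
\[
h'=Rz+(I-RR^*)^{1/2}h'' .
\]
Then $h'$ is standard Gaussian, and $X'=(b_\ell^*h')_\ell$ satisfies
\begin{align}\label{eq:coupling}
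\E\|X'-s\Xi\|^2=2-2\ip s{K_\Xi s}\leq12\sqrt\gamma .
\end{align}

If $\Xi\in\{X,\bar X\}$, put $g'=g$. Otherwise construct $g'$ in the same way, with a new auxiliary Gaussian vector. Use $\bar sX$ in place of $s\Xi$ when $\Xi=Y$, and $s\bar X$ when $\Xi=\bar Y$. The relevant matrix is then $\bar K_\Xi$ or $K_\Xi$, respectively, so the analogue of \eqref{eq:coupling} holds for $g'$.

In every case, $h'$ and $g'$ are independent. The two vectors that $X'$ and $Y'$ approximate have moduli whose product is $|X||Y|$. The Cauchy--Schwarz inequality therefore gives
\[
\E\av|\tilde y-\tilde y'|\leq2\sqrt{12}\,\gamma^{1/4}.
\]

It remains to bound the angle from below. The variables $\|X\|^2$, $\|\Xi\|^2$ and $\|X'\|^2$ have mean $1$ and variance at most $1/N_0$. The variable $\ip X{s\Xi}$ has variance at most $2/k$, by Schur's bound. Its mean is $\av s$ if $\Xi=X$, and zero otherwise. By \eqref{eq:symmetry} and Chebyshev's inequality, with probability at least $0.9$ we have $\|X'\|\leq2$ and
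\[
\operatorname{dist}(s\Xi,\C X)^2=\|\Xi\|^2-\frac{|\ip X{s\Xi}|^2}{\|X\|^2}\geq\frac1{40\mu}-O(N_0^{-1/2})\geq\frac1{50\mu}.
\]
By Markov's inequality, with probability at least $0.8$ both $\|X'-s\Xi\|$ and $\av|\tilde y-\tilde y'|$ are $O(\gamma^{1/4})$. Since $\gamma\leq1/(C_2\mu^2)$, on the intersection of these events $\operatorname{dist}(X',\C X)^2\geq1/(100\mu)$. The angle between $h$ and $h'$ equals the angle between $X$ and $X'$, which completes the proof. \hfill$\square$

\end{document}
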